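\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\pr}{\mathsf{pr}}
\newcommand{\np}{\mathsf{np}}
\newcommand{\oo}{\mathsf{o}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\ca}{\mathsf{a}}
\newcommand{\cb}{\mathsf{b}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\ord}{\mathit{ord}}
\newcommand{\BT}{\mathit{BT}}
\newcommand{\dupl}{\mathit{dupl}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\sem}[1]{[\![#1]\!]}

\title{Unboundedness for Safe Recursion Schemes:\\ A Proof by Logical Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

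\begin{document}
\maketitle

\begin{abstract}
Barozzini, Parys, and Wróblewski (2022) characterized unboundedness of safe recursion schemes by an intersection type system: the generated tree has branches with arbitrarily many occurrences of a letter exactly when there are type derivations with arbitrarily large values.
Their proof makes the lambda-term homogeneous and then carries derivations along a specially chosen sequence of beta-reductions.
We give a proof by logical relations, in which each implication is one induction and no derivation is carried across a reduction.
It yields the same quantitative bounds, and it extends to several letters.
We also show that the bound on the orders of subterms, left implicit in the original statement, cannot be dropped.
\end{abstract}

\section{Introduction}

\emph{Higher-order recursion schemes} are finite descriptions of infinite simply-typed lambda-terms, and they model the control flow of functional programs.
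The trees they generate have decidable MSO theories~\cite{ong}.
The \emph{unboundedness problem} lies outside MSO: it asks whether a given letter occurs arbitrarily many times on finite branches of the tree.
Its version for several letters at once is the key to computing downward closures~\cite{zetzsche}.
Hague, Kochems, and Ong~\cite{hko} solved the problem for \emph{safe} schemes, and Clemente, Parys, Salvati, and Walukiewicz~\cite{cpsw} solved it for all schemes.
Parys~\cite{parys-types} obtained the optimal complexity using a type system with flags and markers.

A much lighter type system appears in a survey of Parys~\cite{parys-survey}, which builds on~\cite{parys-numerals}.
Here a derivation has a \emph{value}, which counts uses of the letter and duplications of variables that produce it.
Barozzini, Parys, and Wróblewski~\cite{bpw} proved that a safe lambda-term is unbounded if and only if its derivations have unbounded values, and they based a practical algorithm on this theorem.

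Their proof, the only one we know, follows the term to its normal form.
For soundness they prove a substitution lemma and subject reduction.
For completeness they introduce a second type system with split values, prove an inverse substitution lemma for it, and lift that lemma to contexts.
The lemma applies only to special redexes.
To obtain these they convert the term to a homogeneous one, following~\cite{parys-hom}, and check that the conversion respects derivations.
They then show that a special redex always exists and that contracting it preserves safety, and they eliminate the orders one at a time.

In this paper we prove the theorem without any of these steps.
Instead of changing a derivation as the term reduces, we say what a judgment means for the behavior of a term, and we check each typing rule once.
\begin{itemize}
\item Soundness (Section~\ref{sec:sound}) is an induction on the derivation. It applies directly to infinite terms.
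\item Completeness (Section~\ref{sec:compl}) is an induction on the term, supported by one elementary lemma about towers of exponentials.
Safety is used in a single step, where it lets us describe each typing of an argument by one number.
\end{itemize}
These two sections contain the whole proof.
Sections~\ref{sec:alg} and~\ref{sec:multi} recover the graph criterion for schemes and the multi-letter version from~\cite{bpw}.
Completeness for arbitrary unsafe schemes, left open there, is not settled here.

Several ingredients come from earlier work.
Logical relations go back to Tait~\cite{tait}.
Measuring terms by elements of a preordered monoid follows the quantitative realizability of Dal Lago and Hofmann~\cite{dlh}.
Vectors indexed by orders and evaluated by iterated exponentiation are due to Howard~\cite{howard} (see also~\cite{ww}).
From~\cite{bpw} we keep the idea of retaining the largest of several competing contributions and paying for each other one with a doubling.
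What we add is the covering relation of Section~\ref{sec:compl}, which makes this idea compositional.

\section{Preliminaries}

\emph{Sorts} are built from $\oo$ using $\to$, with $\ord(\oo)=0$ and $\ord(\alpha\to\beta)=\max(\ord(\alpha)+1,\ord(\beta))$.
A \emph{term} is a possibly infinite simply-typed lambda-term over the constants $\ca\colon\oo\to\oo$, $\cb\colon\oo\to\oo\to\oo$, and $\cc,\omega\colon\oo$.
The order of a term is the order of its sort.
Its \emph{complexity} is the supremum of the orders of its subterms.
(In~\cite{bpw}, subterms headed by a constant are not counted, which matters only for the distinction between $0$ and $1$.)

Let $M$ be closed and of sort $\oo$.
If $M$ reduces to $d\,M_1\dots M_r$ for a constant $d$, then its \emph{Böhm tree} $\BT(M)$ has root $d$ and subtrees $\BT(M_1),\dots,\BT(M_r)$; otherwise $\BT(M)=\omega$.
It is standard that this tree is well defined and invariant under beta-reduction.
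A \emph{branch} is a finite path from the root to a leaf labeled $\cc$.
We write $\#B$ for the number of occurrences of $\ca$ on a branch $B$, and we call $M$ \emph{unbounded} if $\#B$ is unbounded over the branches of $\BT(M)$.

A term is \emph{superficially safe} if none of its free variables has order smaller than its own.
It is \emph{safe}~\cite{blum-ong,bpw} if, in addition, $K,L_1,\dots,L_k$ are superficially safe whenever $K\,L_1\dots L_k$ is a subterm with $k\geq1$ and $K$ not an application.
We need only the following consequence, which is inherited by subterms:
\begin{equation}\label{eq:safe}
\text{in every subterm $K\,L$, all free variables of $L$ have order at least $\ord(L)$.}\tag{S}
\end{equation}

\section{Type system}\label{sec:types}

We first state the theorem \cite[Theorem~3.1]{bpw}, and then recall the type system it refers to.

\begin{theorem}\label{thm:main}
Let $M$ be a closed safe term of sort $\oo$ and of finite complexity. The following are equivalent:
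\begin{enumerate}
\item[\textup{(1)}] $M$ is unbounded;
\item[\textup{(2)}] $\emptyset\vdash M:(v,\rr)$ is derivable for arbitrarily large $v$.
\end{enumerate}
\end{theorem}

Finite complexity is automatic for recursion schemes.
The statement in~\cite{bpw} does not mention it, but the lemma that proves $(1)\Rightarrow(2)$ there (Lemma~5.1) assumes it.
Appendix~\ref{app} shows that this implication is false without it.

The only \emph{type} of sort $\oo$ is $\rr$.
A type of sort $\alpha\to\beta$ has the form $\bigwedge_{i\in I}(f_i,\tau_i)\to\tau$, where $\tau$ is a type of sort $\beta$ and the $(f_i,\tau_i)$ form a set of distinct \emph{type pairs}.
Each pair consists of a flag $f_i\in\{\pr,\np\}$ (productive or nonproductive) and a type $\tau_i$ of sort $\alpha$.
We write $\top$ for the empty intersection.

An \emph{environment} $\Gamma$ is a finite set of \emph{bindings} $x:(f,\sigma)$, possibly several for one variable.
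A binding is \emph{productive} if $f=\pr$.
A \emph{judgment} has the form $\Gamma\vdash M:(v,\tau)$, where $v\in\Nat$ is its \emph{value}.
Derivations are finite and use the following rules, in which $f$ is any flag:
\begin{gather*}
\emptyset\vdash\ca:(1,(f,\rr)\to\rr)\qquad
\emptyset\vdash\cc:(0,\rr)\qquad
x:(f,\tau)\vdash x:(0,\tau)\\[1ex]
\emptyset\vdash\cb:(0,(f,\rr)\to\top\to\rr)\qquad
\emptyset\vdash\cb:(0,\top\to(f,\rr)\to\rr)\\[1ex]
\frac{\Gamma\cup\{x:(f_i,\tau_i)\mid i\in I\}\vdash K:(v,\tau)\qquad\text{$\Gamma$ does not bind $x$}}
{\Gamma\vdash\lambda x.K:(v,\bigwedge_{i\in I}(f_i,\tau_i)\to\tau)}\;(\lambda)\\[1ex]
\frac{\Gamma_0\vdash K:(v_0,\bigwedge_{i\in I}(f_i,\tau_i)\to\tau)\qquad\Gamma_i\vdash L:(v_i,\tau_i)\text{ for all }i\in I}
{\bigcup_{i\in J}\Gamma_i\vdash K\,L:(\dupl+\sum_{i\in J}v_i,\ \tau)}\;(@)
\end{gather*}
In $(@)$ we have $0\notin I$ and $J=I\cup\{0\}$, and for all $i\in I$ we require that
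\begin{equation}\label{eq:flag}
f_i=\pr\iff\text{$v_i>0$ or $\Gamma_i$ contains a productive binding.}\tag{F}
\end{equation}
The \emph{duplication factor} $\dupl$ is the sum of $k_\gamma-1$ over the productive bindings $\gamma\in\bigcup_{i\in J}\Gamma_i$, where $k_\gamma$ is the number of $i\in J$ with $\gamma\in\Gamma_i$.

There is no rule for $\omega$.
Since there is no weakening, the environment of a derivable judgment binds only free variables of its term.

\section{Soundness}\label{sec:sound}

The implication $(2)\Rightarrow(1)$ follows from the next lemma, which needs neither safety nor finite complexity.

\begin{lemma}\label{lem:sound}
If $M$ is closed and $\emptyset\vdash M:(v,\rr)$ is derivable, then $\BT(M)$ has a branch $B$ with $\#B\geq v$.
\end{lemma}

For a closed term $N$ we define $N\models(n,\tau)$ by induction on the sort:
\begin{itemize}
\item $N\models(n,\rr)$ if $\BT(N)$ has a branch $B$ with $\#B\geq n$;
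\item $N\models(n,\bigwedge_{i\in I}(f_i,\tau_i)\to\tau)$ if $N\,P\models(n+\sum_{i\in I}n_i,\tau)$ for every closed $P$ and all numbers $n_i$ such that $P\models(n_i,\tau_i)$, with $n_i\geq1$ when $f_i=\pr$.
\end{itemize}
By induction on the sort, the relation is preserved when we decrease $n$, and when we replace $N$ by a closed term that reduces to it.
Lemma~\ref{lem:sound} is the case $\Gamma=\emptyset$, $\tau=\rr$ of the following.

\begin{lemma}\label{lem:sound-ind}
Let $\Gamma\vdash M:(v,\tau)$ be derivable, and let $\theta$ substitute closed terms for the free variables of $M$.
For every binding $\gamma=(x:(f,\sigma))$ in $\Gamma$, suppose that $\theta(x)\models(n_\gamma,\sigma)$, with $n_\gamma\geq1$ when $f=\pr$.
Then $M\theta\models(v+\sum_{\gamma\in\Gamma}n_\gamma,\tau)$.
\end{lemma}

\begin{proof}
We use induction on the derivation.
For a variable the conclusion is an assumption.
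For constants, $\cc$ is itself a branch, a branch of $\BT(P)$ extends to a branch of $\BT(\ca\,P)$ with one more $\ca$, and a branch of either $\BT(P_i)$ extends to a branch of $\BT(\cb\,P_1\,P_2)$.
For $(\lambda)$, given $P$ and the numbers $n_i$, we apply the induction hypothesis to $K$ and $\theta[x\mapsto P]$, and we note that $(\lambda x.K)\theta\;P$ reduces to $K\theta[x\mapsto P]$.

For $(@)$, put $n_i=v_i+\sum_{\gamma\in\Gamma_i}n_\gamma$ for $i\in J$.
The induction hypothesis gives $K\theta\models(n_0,\bigwedge_{i\in I}(f_i,\tau_i)\to\tau)$ and $L\theta\models(n_i,\tau_i)$ for $i\in I$.
By~\eqref{eq:flag} we have $n_i\geq1$ when $f_i=\pr$, so $(K\,L)\theta\models(\sum_{i\in J}n_i,\tau)$.
This suffices, because
\[
\sum_{i\in J}n_i=\sum_{i\in J}v_i+\sum_{\gamma\in\Gamma}k_\gamma n_\gamma
\ \geq\ \sum_{i\in J}v_i+\dupl+\sum_{\gamma\in\Gamma}n_\gamma.\qedhere
\]
\end{proof}

\section{Completeness for safe lambda-terms}\label{sec:compl}

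Fix $m\geq1$, and let $H_m$ be the $m$-fold iteration of $n\mapsto2^n-1$.
By the next lemma, a bound on values gives a bound on branches, which is the implication $(1)\Rightarrow(2)$.

\begin{lemma}\label{lem:compl}
Let $M$ be a closed term of sort $\oo$ and complexity at most $m$ that satisfies~\eqref{eq:safe}.
For every branch $B$ of $\BT(M)$ there is a derivable judgment $\emptyset\vdash M:(v,\rr)$ with $\#B\leq H_m(v)$.
\end{lemma}

We imitate the previous section, with upper bounds in place of lower bounds.
Adding plain numbers no longer works, since a function may iterate its argument.
We therefore add vectors $\vp=(p_0,\dots,p_m)\in\Nat^{m+1}$.
Coordinate $\ell<m$ will hold the sizes of arguments of order $\ell$, and coordinate $m$ will hold the value of a derivation.
A vector is turned into a number by the function $E_0$, where
\[
E_m(\vp)=p_m,\qquad\qquad E_\ell(\vp)+1=2^{E_{\ell+1}(\vp)}\,(p_\ell+1)\quad\text{for }\ell<m.
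\]
Let $\ve_0,\dots,\ve_m$ be the unit vectors, so that $E_0(v\ve_m)=H_m(v)$.
Put $[\vp]_\ell=E_\ell(\vp)\,\ve_\ell$; this compresses the coordinates $\ell,\dots,m$ into one number.
Write $\vp\preceq\vq$ if $E_0(\vp+\vz)\leq E_0(\vq+\vz)$ for all $\vz\in\Nat^{m+1}$.
This is a preorder, and inequalities in it may be added.

\begin{lemma}\label{lem:arith}
In \textup{(a)} and \textup{(b)}, assume that $p_i=0$ for all $i<\ell$.
\begin{enumerate}
\item[\textup{(a)}] We have $[\vp]_\ell=\zero$ if and only if $\vp=\zero$. If $z_i=0$ for all $i\geq\ell$, then $E_0([\vp]_\ell+\vz)=E_0(\vp+\vz)$.
\item[\textup{(b)}] We have $[\vp]_\ell\preceq\vp$.
\item[\textup{(c)}] If $\vq\leq\vp$ coordinatewise and $q_m=0$, then $E_0(\vp+\vq)<E_0(\vp+\ve_m)$ and $\vp+\vq\preceq\vp+\ve_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $E_\ell$ depends only on the coordinates $\ell,\dots,m$, and it vanishes exactly when they all do.
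The function $E_0$ is determined by $E_\ell$ and the coordinates below $\ell$, and it is nondecreasing in $E_\ell$.
In (a) and (b) the vectors $[\vp]_\ell+\vz$ and $\vp+\vz$ agree below $\ell$, so it is enough to compare $E_\ell$ on them.
In (a), both give $E_\ell(\vp)$.

For (b) we show, by downward induction on $i$, that
$E_i(\vp+\vz)\geq E_i([\vp]_i+\vz)\geq E_i(\vp)+E_i(\vz)$.
For $i=m$ these numbers are equal.
For $i<m$, put $u=E_{i+1}(\vp)$ and $w=E_{i+1}(\vz)$. Then
\[
E_i(\vp+\vz)+1\ \geq\ 2^{u+w}(p_i+z_i+1)\ \geq\ 2^w(E_i(\vp)+z_i+1)\ \geq\ E_i(\vp)+E_i(\vz)+1,
\]
and the third expression equals $E_i([\vp]_i+\vz)+1$.

For (c) we show $E_i(\vp+\vq)<E_i(\vp+\ve_m)$ in the same way.
This is clear for $i=m$.
For $i<m$, put $u=E_{i+1}(\vp+\vq)$. Then
\[
E_i(\vp+\vq)+1=2^u(p_i+q_i+1)<2^{u+1}(p_i+1)\leq E_i(\vp+\ve_m)+1.
\]
Replacing $\vp$ by $\vp+\vz$ gives the claim about $\preceq$.
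\end{proof}

We now define the logical relation, for sorts of order at most $m$.
An \emph{estimate} of sort $\alpha$ is any set of pairs $(\vp,\tau)$, where $\vp$ is a vector and $\tau$ is a type of sort $\alpha$.
It is \emph{flat} if all its vectors are multiples of $\ve_{\ord(\alpha)}$.
A \emph{cost} of a type pair $(f,\sigma)$ in an estimate $U$ is any vector $\vp$ such that $(\vp,\sigma)\in U$, and $\vp\neq\zero$ exactly when $f=\pr$.
We apply one estimate to another by adding costs:
\[
S\cdot U=\Big\{\Big(\vp+\sum_{i\in I}\vp_i,\ \tau\Big)\ \Big|\
\Big(\vp,\bigwedge_{i\in I}(f_i,\tau_i)\to\tau\Big)\in S,\ \text{each $\vp_i$ is a cost of $(f_i,\tau_i)$ in $U$}\Big\}.
\]
An estimate $S$ \emph{covers} a closed term $N$ of the same sort under the following conditions:
\begin{itemize}
\item at sort $\oo$, for every branch $B$ of $\BT(N)$ there is $(\vp,\rr)\in S$ with $\#B\leq E_0(\vp)$;
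\item at sort $\alpha\to\beta$, the estimate $S\cdot U$ covers $N\,P$ whenever $U$ is a flat estimate covering a closed term $P$ of sort $\alpha$.
\end{itemize}
As before, we may replace $N$ by a closed term that reduces to it.
We may also replace the estimate, as follows.

\begin{lemma}\label{lem:mono}
Let $S$ cover $N$.
Suppose that for every $(\vp,\tau)\in S$ there is $(\vq,\tau)\in S'$ such that $E_0(\vp+\vz)\leq E_0(\vq+\vz)$ whenever $z_i=0$ for all $i\geq\ord(N)$.
Then $S'$ covers $N$.
\end{lemma}

\begin{proof}
Let $N\,P_1\dots P_k$ have sort $\oo$, and let each $U_j$ be a flat estimate covering $P_j$.
An element of $S\cdot U_1\cdots U_k$ has the form $(\vp+\vz,\rr)$, where $(\vp,\tau)\in S$ and $\vz$ is a sum of costs in the $U_j$.
As $U_j$ is flat and $\ord(P_j)<\ord(N)$, we have $z_i=0$ for $i\geq\ord(N)$.
The same costs give the element $(\vq+\vz,\rr)$ of $S'\cdot U_1\cdots U_k$, on which $E_0$ is at least as large.
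\end{proof}

The derivations for a term $M$ form an estimate.
Let $\rho$ assign an estimate to each free variable of $M$.
By a cost of a binding $x:(f,\sigma)$ we mean a cost of $(f,\sigma)$ in $\rho(x)$.
We put
\[
\sem{M}_\rho=\Big\{\Big(v\ve_m+\sum_{\gamma\in\Gamma}\vp_\gamma,\ \tau\Big)\ \Big|\
\Gamma\vdash M:(v,\tau)\text{ is derivable, each $\vp_\gamma$ is a cost of $\gamma$}\Big\}.
\]

\begin{lemma}\label{lem:compl-ind}
Let $M$ be a finite term of complexity at most $m$ that satisfies~\eqref{eq:safe}.
Suppose that every free variable $x$ of $M$ has order less than $m$, and that $\rho(x)$ is a flat estimate covering a closed term $\theta(x)$.
Then $\sem{M}_\rho$ covers $M\theta$.
\end{lemma}

\begin{proof}
We use induction on $M$.

\emph{Variables and constants.}
We have $\sem{x}_\rho=\rho(x)$ and $\sem{\cc}_\rho=\{(\zero,\rr)\}$, and $\omega$ has no branches.
For $\cb$ we have $\sem{\cb}_\rho\cdot U_1\cdot U_2=U_1\cup U_2$, which covers $\cb\,P_1\,P_2$ when each $U_j$ covers $P_j$.
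For $\ca$, the estimate $\sem{\ca}_\rho\cdot U$ contains $(\vp+\ve_m,\rr)$ for every $(\vp,\rr)\in U$, and $E_0(\vp+\ve_m)\geq E_0(\vp)+1$ by Lemma~\ref{lem:arith}(c) with $\vq=\zero$.

\emph{Abstraction.}
Let $M=\lambda x.K$, so that $\ord(x)<m$, and let $U$ be a flat estimate covering $P$.
The rule $(\lambda)$ says exactly that $\sem{M}_\rho\cdot U=\sem{K}_{\rho[x\mapsto U]}$.
By the induction hypothesis this estimate covers $K\theta[x\mapsto P]$, and hence it covers $M\theta\;P$.

\emph{Application.}
Let $M=K\,L$ and $\ell=\ord(L)$.
By~\eqref{eq:safe} and the flatness of $\rho$, all vectors in $\sem{L}_\rho$ vanish below $\ell$.
This is our only use of safety.
Since $\sem{L}_\rho$ covers $L\theta$, Lemmas~\ref{lem:arith}(a) and~\ref{lem:mono} show that so does the flat estimate
\[
U=\{([\vp]_\ell,\sigma)\mid(\vp,\sigma)\in\sem{L}_\rho\}.
\]
By the induction hypothesis for $K$, the estimate $\sem{K}_\rho\cdot U$ covers $M\theta$.
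By Lemma~\ref{lem:mono}, it remains to bound each of its elements, in the sense of $\preceq$, by an element of $\sem{M}_\rho$ with the same type.

Such an element has the form $(\vp_0+\sum_{i\in I}[\vp_i]_\ell,\tau)$.
It comes from derivable judgments
\[
\Gamma_0\vdash K:\Big(v_0,\bigwedge_{i\in I}(f_i,\tau_i)\to\tau\Big)\qquad\text{and}\qquad\Gamma_i\vdash L:(v_i,\tau_i)\quad(i\in I),
\]
where $\vp_i=v_i\ve_m+\sum_{\gamma\in\Gamma_i}\vp_{i,\gamma}$ for $i\in J=I\cup\{0\}$, and each $\vp_{i,\gamma}$ is a cost of $\gamma$.
For $i\in I$ the vector $[\vp_i]_\ell$ is a cost of $(f_i,\tau_i)$.
So $f_i=\pr$ exactly when $\vp_i\neq\zero$, that is, when $v_i>0$ or $\Gamma_i$ contains a productive binding.
This is condition~\eqref{eq:flag}.
Thus $(@)$ derives $\Gamma\vdash M:(v,\tau)$ with $\Gamma=\bigcup_{i\in J}\Gamma_i$ and $v=\dupl+\sum_{i\in J}v_i$.

The $k_\gamma$ costs $\vp_{i,\gamma}$ of a binding $\gamma\in\Gamma$ are multiples of one unit vector, different from $\ve_m$.
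Let $\vq_\gamma$ be the largest of them.
If $\gamma$ is nonproductive, they are all zero.
If $\gamma$ is productive, we apply Lemma~\ref{lem:arith}(c) to each of the other $k_\gamma-1$ costs, and obtain $\sum_i\vp_{i,\gamma}\preceq\vq_\gamma+(k_\gamma-1)\ve_m$.
Together with Lemma~\ref{lem:arith}(b), this gives
\[
\vp_0+\sum_{i\in I}[\vp_i]_\ell\ \preceq\ \sum_{i\in J}\vp_i\ \preceq\
\Big(\dupl+\sum_{i\in J}v_i\Big)\ve_m+\sum_{\gamma\in\Gamma}\vq_\gamma.
\]
The last vector, paired with $\tau$, belongs to $\sem{M}_\rho$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:compl}]
The estimate $\sem{M}_\emptyset$ consists of the pairs $(v\ve_m,\rr)$ for which $\emptyset\vdash M:(v,\rr)$ is derivable.
So for finite $M$ the claim is a case of Lemma~\ref{lem:compl-ind}.

An infinite $M$ is truncated, as in~\cite{parys-types,bpw}.
Let $M_d$ result from replacing each subterm at depth $d$ of the syntax tree by the term $\lambda x_1\dots\lambda x_k.\omega$ of the same sort.
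Then $M_d$ is finite and satisfies the assumptions of the lemma.
The branch $B$ is exposed by a finite sequence of reductions from $M$.
If two terms agree up to depth $d$ and we contract a redex at the same position in both, the results agree up to depth $d-2$.
Hence, for large $d$, the same sequence can be performed from $M_d$, and it exposes $B$.
The finite case gives a derivation of $\emptyset\vdash M_d:(v,\rr)$ with $\#B\leq H_m(v)$.
It contains no judgment for a replaced subterm, because $\lambda x_1\dots\lambda x_k.\omega$ has no type.
Restoring these subterms gives a derivation for $M$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{The criterion for recursion schemes}\label{sec:alg}

For schemes, \cite[Theorem~6.2]{bpw} adds a third condition, which is the one the algorithm tests.
The pumping argument given there is already elementary, and we include a short version of it.

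A \emph{recursion scheme} has finitely many sorted nonterminals, including $X_{\mathsf{st}}$ of sort $\oo$.
Each nonterminal $X$ has a body $\mathcal R(X)$: a finite term of the same sort, not itself a nonterminal, in which only nonterminals are free.
Unfolding bodies forever turns $X$ into a closed term $\Lambda(X)$ of finite complexity.

A \emph{block} is a derivation of $\emptyset\vdash\mathcal R(X):(v,\tau)$ in which nonterminals are typed by \emph{assumptions} $\emptyset\vdash Y:(w,\sigma)$.
We label the block by $X:(\bar v,\tau)$ and the assumption by $Y:(\bar w,\sigma)$, where $\bar n=\pr$ for $n>0$ and $\bar0=\np$.
The nodes of the \emph{derivation graph} form the least set that contains the label of a block whenever it contains the labels of all its assumptions.
Each such block gives an edge from its label to the label of each assumption, and this edge is \emph{productive} if $v>w$.

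\begin{theorem}
For every recursion scheme, condition \textup{(2)} for $M=\Lambda(X_{\mathsf{st}})$ is equivalent to:
\begin{enumerate}
\item[\textup{(3)}] $X_{\mathsf{st}}:(\pr,\rr)$ is a node from which a cycle containing a productive edge is reachable.
\end{enumerate}
Hence \textup{(1)}, \textup{(2)}, and \textup{(3)} are equivalent when $M$ is safe.
\end{theorem}

\begin{proof}
The value of a block is $d+w_1+\dots+w_t$, where the $w_j$ are the values of its assumptions.
Changing the $w_j$ while keeping each $\bar w_j$ gives a block with the same $d$ and the same label.
Up to such changes there are finitely many blocks, so $d+t\leq C$ for some constant $C\geq2$.
Derivations for $\Lambda(X)$ are finite trees of blocks, so the nodes are exactly the labels of such derivations.

Assume (3).
An edge extends any derivation for its target to a derivation for its source.
The value does not decrease, and it increases if the edge is productive.
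Repeating the cycle gives (2).

Assume (2).
Take a derivation of value greater than $C^{k+1}$, where $k$ is the number of nodes.
Descend through its blocks, always entering an assumption of largest value.
The number $\max(1,v)$ drops only along productive edges, each time by a factor of at most $C$, and it is at most $C$ in the last block.
So we cross more than $k$ productive edges.
Two of them start at the same node, which gives (3).
\end{proof}

\section{Multi-letter case}\label{sec:multi}

For unary letters $\ca_1,\dots,\ca_s$, the system of \cite[Section~7]{bpw} differs as follows.
A flag is a set $A$ of letters, and a value is a function from letters to $\Nat$; the rule for $\ca_j$ has value $1$ at $\ca_j$ and $0$ elsewhere.
Intersections and environments are multisets with at most $s$ copies of each element.
Union adds multiplicities and truncates them at $s$.
Condition~\eqref{eq:flag} is imposed for each letter $a$, reading ``productive'' as $a\in A$.
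Finally, $\dupl(a)$ counts the copies lost in truncation whose flag contains $a$.

\begin{theorem}
Lemmas~\ref{lem:sound} and~\ref{lem:compl} hold for this system, with their inequalities satisfied for all letters simultaneously.
\end{theorem}

\begin{proof}
In Sections~\ref{sec:sound} and~\ref{sec:compl}, replace numbers and vectors by families indexed by letters, and read all operations and conditions letter by letter.
Each copy of a binding or type pair gets its own number or cost.
Only the two steps that form a union of environments change.

In Lemma~\ref{lem:sound-ind}, map the copies of each binding in all the $\Gamma_i$ surjectively onto its copies in $\Gamma$, and give each copy the numbers of its image.
Every surplus copy contributes at least $1$ for each letter in its flag, which accounts for $\dupl$.

In Lemma~\ref{lem:compl-ind}, if a binding has at most $s$ copies altogether, keep all their costs.
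Otherwise keep $s$ of them, including for each letter one that is largest at that letter.
At a letter outside the flag, a discarded cost is zero.
At a letter in the flag, it is bounded by a kept cost, and Lemma~\ref{lem:arith}(c) exchanges it for one unit of $\dupl$.
\end{proof}

\appendix
\section{Finite complexity is necessary}\label{app}

This appendix justifies the wording of Theorem~\ref{thm:main}. It is not used in the proofs above.

\begin{proposition}
There is an unbounded closed safe term $M$ of sort $\oo$, of infinite complexity, such that every derivable judgment $\emptyset\vdash M:(v,\rr)$ has $v\leq11$.
\end{proposition}

\begin{proof}
The idea is to offer two alternatives of the same type, one that duplicates and one that recurses.
A branch can use both, while a derivation has to choose.

Let $\alpha_0=\alpha_1=\oo\to\oo$.
For $j\geq2$ let $\kappa_j=\alpha_{j-1}\to\alpha_{j-2}\to\oo$ and $\alpha_j=\kappa_j\to\alpha_{j-1}\to\oo$; these sorts have orders $2j-2$ and $2j-1$.
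Given $G$ of sort $\oo$ and $P$ of sort $\alpha_j$, we define terms $D_j[G]$ of sort $\kappa_j$ and $F_j,W_j[P],Q_j$ of sort $\alpha_j$, always with fresh bound variables.
We start with $F_0=F_1=\ca$, with $D_2[G]=\lambda y.\lambda z.\,y\,(z\,G)$, and with $Q_j=F_j$ for $j\leq4$. Further,
\begin{align*}
F_j&=\lambda k.\lambda y.\,k\,y\,F_{j-2}&&(j\geq2),\\
D_j[G]&=\lambda y.\lambda z.\,y\,D_{j-1}[G]\,z&&(j\geq3),\\
W_j[P]&=\lambda k.\lambda y.\,P\,\big(\lambda y'.\lambda z.\,z\,D_{j-2}[P\,k\,y']\,F_{j-3}\big)\,y&&(j\geq4),\\
Q_j&=\lambda k.\lambda y.\,\cb\,(k\,y\,Q_{j-2})\,(k\,W_{j-1}[y]\,F_{j-2})&&(j\geq5).
\end{align*}
Put $M_j=W_j[Q_j]\,D_j[\ca\,\cc]\,Q_{j-1}$ for $j\geq4$, and $M=\cb\,M_4\,(\cb\,M_5\,(\cdots))$.

\emph{Safety.}
Every head of an application is a variable or is closed.
Every argument is a variable, is closed, or has sort $\oo$, with three exceptions.
The term $W_{j-1}[y]$ has the same sort as its only free variable.
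The abstraction over $y'$ in $W_j[P]$ has sort $\kappa_j$, and its free variables have sort $\kappa_j$ or $\alpha_j$.
The terms $D_i[P\,k\,y']$ inside it have order at most $2j-6$, and their free variables have order at least $2j-3$.
So $M$ is safe.

\emph{Unboundedness.}
By induction on $j\geq2$, the term $F_j\,D_j[G]\,F_{j-1}$ reduces to $\ca\,(\ca\,G)$.
It follows that $\BT(M_4)$ is a branch with five occurrences of $\ca$.
For $j\geq5$, the root of $\BT(M_j)$ is $\cb$, and its right subtree is generated by $F_{j-2}\,D_{j-2}[G]\,F_{j-3}$, and so by $\ca\,(\ca\,G)$, where $G=Q_j\,D_j[\ca\,\cc]\,W_{j-1}[Q_{j-1}]$.
The root of $\BT(G)$ is again $\cb$, and its left subtree is generated by $D_j[\ca\,\cc]\,W_{j-1}[Q_{j-1}]\,Q_{j-2}$, which reduces to $M_{j-1}$.
Hence $\BT(M_j)$ has a branch with $2j-3$ occurrences of $\ca$.

\emph{Values.}
A \emph{resolution} of a finite term is obtained by recursively replacing every $\cb\,N_1\,N_2$ by $N_1$ or $N_2$.
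Its \emph{weight} counts the occurrences of $\ca$ and all occurrences of each variable except the first, with bound variables named apart.
The weights of $F_j$ and $D_j[\ca\,\cc]$ are $1$, and the weight of $W_j[y]$ is $2$.
So resolutions of $Q_j$ have weight at most $3$, and resolutions of $M_j$ have weight at most $(3+3+1)+1+3=11$.
A derivation for $M$ has the value of a derivation for some $M_j$, so it suffices to show that the latter value is the weight of a resolution.

Define \emph{canonical} types by $\widehat\oo=\rr$ and $\widehat{\alpha\to\beta}=(\pr,\widehat\alpha)\to\widehat\beta$, and call the pairs $(\pr,\widehat\alpha)$ canonical too.
The \emph{inputs} of a type $\bigwedge T_1\to\dots\to\bigwedge T_n\to\rr$ are the pairs in the sets $T_i$.
By induction on the sort, call a pair $(f,\tau)$ \emph{good} if it is canonical or some input of $\tau$ is not good.
We prove the following claim, whose case $N=M_j$ finishes the proof.

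\begin{quote}
Let $N$ be a subterm of $M_j$, not of the form $\cc$, $\cb$, or $\cb\,N_1$.
Let $\Gamma\vdash N:(v,\tau)$ be derivable, with all pairs in $\Gamma$ and all inputs of $\tau$ good.
Then $\tau$ is canonical, $\Gamma$ gives each free variable of $N$ exactly its canonical pair, and $v$ is the weight of a resolution of $N$.
\end{quote}

We use induction on $N$.
Variables, $\ca$, and $\ca\,\cc$ are immediate.
For an abstraction we apply the induction hypothesis to the body, in which the bound variable always occurs.
A judgment for $\cb\,N_1\,N_2$ is inherited from $N_1$ or $N_2$, and these terms always have the same free variables.
In particular, resolutions preserve free variables.

Consider any other application $K\,L$, with premises as in $(@)$.
We check that each pair $(f_i,\tau_i)$ is good.
If all inputs of $\tau_i$ are good, the induction hypothesis applies to its premise, so $\tau_i$ is canonical.
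Moreover $f_i=\pr$: either $L$ has a free variable, whose binding is productive, or $L$ is one of $F_h$, $Q_h$, $D_h[\ca\,\cc]$, $\ca\,\cc$, all of whose resolutions contain $\ca$.
Thus the induction hypothesis applies to $K$, and its type is canonical.
There is then exactly one premise for $L$; its type is canonical, so the induction hypothesis applies to it as well.
Finally, $\dupl$ is the number of common free variables of $K$ and $L$, which is exactly what application adds to the sum of the two weights.
\end{proof}

\end{document}
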